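\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbR}{\mathbb R}

\title[Large solutions of the Navier--Stokes--Poisson equations]{A short proof of global existence and large time behavior for the one-dimensional non-isentropic Navier--Stokes--Poisson equations with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Cauchy problem for the one-dimensional heat-conducting Navier--Stokes--Poisson equations with constant transport coefficients, with either a fixed background charge or the Boltzmann relation. Zhang and Zhao recently proved that large $H^1$ data generate global solutions which remain uniformly bounded and tend to equilibrium. We give a short, self-contained proof of their theorem by energy estimates alone. It uses no representation formula for the specific volume and no higher moments of the velocity, and it treats the two models together. The key step truncates the temperature at a level proportional to the logarithm of its maximum. This bounds the specific volume and its reciprocal by less than any power of that maximum, after which the usual $H^1$ estimates close.
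\end{abstract}

\maketitle

\section{Introduction}

\subsection{The models}
In the Lagrangian mass coordinate $x\in\bbR$, a charged, viscous, heat-conducting ideal gas is governed by
\begin{equation}\label{nsp}
\begin{cases}
v_t=u_x,\\
u_t+p_x=\mu\left(\frac{u_x}{v}\right)_x+E,\\
C_v\theta_t+pu_x=\mu\frac{u_x^2}{v}+\kappa\left(\frac{\theta_x}{v}\right)_x,\\
E_x=1-ve^{-\chi\Phi},
\end{cases}
\qquad p=\frac{R\theta}{v},\qquad E=\frac{\Phi_x}{v}.
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$, the temperature $\theta>0$ and the potential $\Phi$. The coefficients $\mu,\kappa,R,C_v$ are arbitrary positive constants. The value $\chi=0$ describes electrons in a fixed background of ions, and $\chi=1$ describes ions among electrons that obey the Boltzmann relation. We prescribe
\begin{equation}\label{data}
(v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0),\qquad (v,u,\theta,E,\chi\Phi)\to(1,0,1,0,0)\quad\text{as }|x|\to\infty.
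\end{equation}
For $\chi=0$ the potential enters only through $\Phi_x$, which we regard as the unknown; see Remark \ref{rem-far}.

\subsection{The main result}
Write $\|\cdot\|$ and $\|\cdot\|_k$ for the norms of $L^2(\bbR)$ and $H^k(\bbR)$. A solution with $v,\theta>0$ is called \emph{strong} on $[0,T]$ if
\[
(v-1,u,\theta-1,\Phi_x,\chi\Phi)\in L^\infty(0,T;H^1),\qquad (u_x,\theta_x)\in L^2(0,T;H^1).
\]
We give a new proof of the following theorem of Zhang and Zhao \cite[Theorem 1.1]{ZZ}.

\begin{theorem}\label{main}
Let
\[
(v_0-1,u_0,\theta_0-1)\in H^1(\bbR),\qquad \inf v_0>0,\qquad \inf\theta_0>0.
\]
If $\chi=0$, suppose also that $\Phi_{0x}\in H^1(\bbR)$, where $(\Phi_{0x}/v_0)_x=1-v_0$. Then \eqref{nsp}--\eqref{data} has a unique strong solution on every interval $[0,T]$, and
\[
C^{-1}\le v(t,x)\le C,\qquad C^{-1}\le\theta(t,x)\le C\qquad (t\ge0,\ x\in\bbR).
\]
Moreover, the following hold for every $q\in(2,\infty]$.
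\begin{itemize}
\item If $\chi=0$, then
\begin{gather*}
\sup_{t\ge0}\|(v-1,u,\theta-1,\Phi_x)\|_1^2+\int_0^\infty\|(1-v,u_x,\theta_x)\|_1^2\,dt\le C,\\
\lim_{t\to\infty}\big(\|(v-1,u,\theta-1,\Phi_x)\|_{L^q}+\|(1-v,v_x,u_x,\theta_x)\|\big)=0.
\end{gather*}
\item If $\chi=1$, then $|\Phi|\le C$ and
\begin{gather*}
\sup_{t\ge0}\big(\|(v-1,u,\theta-1)\|_1^2+\|\Phi\|_2^2\big)+\int_0^\infty\big(\|v_x\|^2+\|(u_x,\theta_x,\Phi_x)\|_1^2\big)\,dt\le C,\\
\lim_{t\to\infty}\big(\|(v-1,u,\theta-1,\Phi,\Phi_x)\|_{L^q}+\|(1-ve^{-\Phi},v_x,u_x,\theta_x,\Phi_x)\|\big)=0.
\end{gather*}
\end{itemize}
The constant $C$ depends only on $\mu,\kappa,R,C_v$, on positive lower bounds for $v_0$ and $\theta_0$, and on upper bounds for $\|(v_0-1,u_0,\theta_0-1)\|_1$ and, if $\chi=0$, for $\|\Phi_{0x}\|$.
\end{theorem}

\begin{remark}
If the field and the Poisson equation are deleted, the argument below proves in one step the results of Kazhikhov \cite{Ka}, Jiang \cite{J1} and Li--Liang \cite{LL} on the Cauchy problem for the Navier--Stokes equations. The paper \cite{ZZ} also contains a separate theorem on variable transport coefficients, which we do not discuss.
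\end{remark}

\subsection{Related results and main ideas}
For the isentropic Navier--Stokes equations, Kanel$'$ \cite{Kn} bounded $v$ by estimating $\|v_x/v\|$. For a heat-conducting gas with constant coefficients, the large data theory has instead been built on the representation formula for $v$ of Kazhikhov and Shelukhin \cite{KS,Ka}. Jiang \cite{J1,J2} localized this formula and obtained bounds for $v$ that are uniform in time. Starting from these, Li and Liang \cite{LL} bounded $\theta$ and proved convergence to equilibrium. Their main estimate tests the momentum equation with $u(\theta-2)_+$ and with $u^3$. Wang and Zhao \cite{WZ} used Kanel$'$'s method to bound $v^{\pm1}$ by powers of $\sup\theta$, and estimated $\sup\theta$ afterwards. We follow the same order, but their argument requires coefficients that blow up as $v\to0$ and as $v\to\infty$.

For \eqref{nsp}, large solutions were studied by Tan, Yang, Zhao and Zou \cite{TYZZ}, whose convergence result requires an adiabatic exponent near $1$, and by Zhang, Zhao and Zhao \cite{ZZZ} for variable coefficients. The proof of Theorem \ref{main} in \cite{ZZ} follows the route of Jiang and Li--Liang. It bounds $v$ by means of two different representation formulas, weighted identities for $\Phi_x$, and an earlier uniform bound for $\Phi$. The multipliers of Li and Liang then produce the integrals of $Eu(\theta-2)_+$ and $Eu^3$, which need a further chain of estimates, different for the two values of $\chi$.

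None of these steps is needed here. Let $\Theta$ be the supremum of $\theta$ on $[0,T]\times\bbR$, and let $\ell=1+\ln\Theta$. The proof rests on two observations.
\begin{enumerate}
\item Kanel$'$'s estimate controls $\|v_x/v\|^2$ by
\[
A=\int_0^T\!\!\int_\bbR\Big(\frac{u_x^2}{v}+\frac{\theta_x^2}{v\theta}\Big)\,dx\,dt,
\]
and the field contributes a term of good sign. The set $\{\theta>K\}$ has measure $O(1/K)$. From this and the temperature equation we obtain, without any pointwise bound for $v$,
\[
A\le C\ell\,(K+A/K)\qquad\text{for all large }K.
\]
Choosing $K$ proportional to $\ell$ gives $A\le C\ell^2$.
\item Interpolation with the entropy bound gives $|\ln v|\le C\ell^{2/3}$. Since $2/3<1$, every power of $v$ or $1/v$ costs at most $C_\varepsilon\Theta^\varepsilon$. The standard $H^1$ estimates then give $\Theta^3\le C_\varepsilon\Theta^{2+\varepsilon}$, which bounds $\theta$, $v$ and $1/v$ at once.
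\end{enumerate}

The other ingredients are known. The electric energy identity comes from \cite{TYZZ,ZZZ}, and the sign of the field term in Kanel$'$'s estimate is used in \cite{ZZ}. The multiplier $(1-K/\theta)_+$ appears, with $K=2$ and after $v$ has been bounded, in Li and Xu \cite{LX}, as does the cubic interpolation inequality for $\theta$. The $H^1$ estimates and the passage to the limit $t\to\infty$ follow \cite{LL}. For the lower bound of $\theta$ we restart a comparison argument at good times, as do Li and Liu \cite{LiLiu} and Wang and Zhang \cite{WaZh}.

\subsection{Outline of the paper and notations}
Section 2 contains the proof of Theorem \ref{main}. The appendix supplies the routine facts about the Poisson equation and local existence.

\textit{Notations.} The letter $C$ denotes positive constants with the dependence stated in Theorem \ref{main}, and $a\lesssim b$ means $a\le Cb$. In particular, $C$ never depends on $T$, $\Theta$ or $K$. We write $\int$ for integration over $\bbR$, $\iint$ for integration over $(0,T)\times\bbR$, and $\sup_t$ for the supremum over $[0,T]$. We use the inequalities
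\begin{equation}\label{GN}
\|f\|_{L^\infty}^2\le\|f\|\,\|f_x\|,\qquad \|f\|_{L^\infty}^3\le\|f\|_{L^1}\|f_x\|^2\qquad(f\in H^1),
\end{equation}
which follow by integrating the derivatives of $f^2$ and $|f|^{3/2}$ from both ends of the line.

\section{The proof of Theorem \ref{main}}

For a strong solution the equations give $v_t\in L^2(0,T;H^1)$ and $u_t,\theta_t\in L^2(0,T;L^2)$. Hence $(v-1,u,\theta-1)\in C([0,T];H^1)$, and $v,\theta$ are bounded above and away from zero on $[0,T]\times\bbR$. This regularity justifies the computations below and makes every quantity that we absorb finite. The next two lemmas are proved in the appendix.

\begin{lemma}\label{local}
Under the assumptions of Theorem \ref{main}, strong solutions are unique, and one exists on an interval $[0,\tau]$ with $\tau\ge C^{-1}$.
\end{lemma}

\begin{lemma}\label{field}
For each strong solution there is an absolutely continuous function $W(t)\ge0$ such that
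\begin{equation}\label{W}
W'=-\int uE,\qquad W(0)\le C.
\end{equation}
If $\chi=0$, then $W=\frac12\|E\|^2$. If $\chi=1$, then $|\Phi|\le m$ and $\|\Phi\|_1\le2e^{2m}\|v-1\|$, where $m=\|\ln v(t)\|_{L^\infty}$.
\end{lemma}

\subsection{The a priori estimates}
Fix a strong solution on $[0,T]$ and let $\phi(s)=s-\ln s-1$. Multiply the first three equations of \eqref{nsp} by $R(1-1/v)$, $u$ and $1-1/\theta$, add, and use \eqref{W}:
\[
\frac{d}{dt}\Big[W+\int\Big(R\phi(v)+\frac{u^2}{2}+C_v\phi(\theta)\Big)\Big]+\int\Big(\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\Big)=0.
\]
This gives the entropy estimate
\begin{equation}\label{entropy}
\sup_t\Big[W+\int\big(\phi(v)+u^2+\phi(\theta)\big)\Big]+\iint\Big(\frac{u_x^2}{v\theta}+\frac{\theta_x^2}{v\theta^2}\Big)\le C.
\end{equation}
Since $s\lesssim\phi(s)$ for $s\ge2$, at each time we have
\begin{equation}\label{hot}
K\,|\{\theta>K\}|\le\int_{\{\theta>K\}}\theta\le C\qquad\text{for all }K\ge2.
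\end{equation}

Put $z=v_x/v$ and $n=ve^{-\chi\Phi}$. Then $z=(\ln n)_x+\chi vE$ and $E_x=1-n$, so integration by parts gives
\begin{equation}\label{G}
G(t):=\int Ez=\int(n-1)\ln n+\chi\int vE^2\ge0.
\end{equation}
The mean value theorem gives $(n-1)^2\le\max\{1,n\}(n-1)\ln n$, and Lemma \ref{field} gives $n\le e^{2m}$. Therefore
\begin{equation}\label{Gcoer}
\|E_x\|^2+\chi\|E\|^2\le e^{2m}G,\qquad m=\|\ln v(t)\|_{L^\infty}.
\end{equation}

Define $\Theta=\sup_{[0,T]\times\bbR}\theta\ge1$, $\ell=1+\ln\Theta$, and
\[
A=\iint\Big(\frac{u_x^2}{v}+\frac{\theta_x^2}{v\theta}\Big),\qquad
B=\sup_t\|z\|^2+\iint\frac{\theta z^2}{v}+\int_0^TG\,dt.
\]
The following lemma is the main step of the proof.

\begin{lemma}\label{key}
We have $A+B\lesssim\ell^2$.
\end{lemma}

\begin{proof}
Let $K\ge K_0:=1+\sup\theta_0\ge2$ be a level to be chosen, and set
\[
Q=\iint\frac{(\theta-K)_+^2}{v}.
\]

\noindent\textbf{Step 1: $B\lesssim1+A$.}
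Since $z_t=(u_x/v)_x$, the momentum equation reads
\[
(\mu z-u)_t+\frac{R\theta z}{v}+E=\frac{R\theta_x}{v}.
\]
Multiplying by $z$ and using $\int uz_t=-\int u_x^2/v$, we find
\[
\frac{d}{dt}\int\Big(\frac\mu2z^2-uz\Big)+R\int\frac{\theta z^2}{v}+G=\int\frac{u_x^2}{v}+R\int\frac{\theta_xz}{v}.
\]
Integrate in time, and use $2|\theta_xz|\le\theta z^2+\theta_x^2/\theta$, $\|u\|\le C$ and $G\ge0$.

\smallskip
\noindent\textbf{Step 2: $Q\lesssim1+B/K$.}
The function $\psi=(\sqrt\theta-\sqrt K)_+/\sqrt v$ vanishes outside $\{\theta>K\}$. On this set,
\[
|\psi_x|\le\frac{|\theta_x|}{\sqrt{v\theta}}+\sqrt{\frac\theta v}\,|z|.
\]
By the Cauchy--Schwarz inequality and \eqref{hot},
\[
\|\psi\|_{L^\infty}^2\lesssim\int_{\{\theta>K\}}\theta\int\frac{\theta_x^2}{v\theta^2}+|\{\theta>K\}|\int\frac{\theta z^2}{v}
\lesssim\int\frac{\theta_x^2}{v\theta^2}+\frac1K\int\frac{\theta z^2}{v}.
\]
Since $(\theta-K)_+^2/v\le4\theta\psi^2$, \eqref{hot} also gives $Q\lesssim\int_0^T\|\psi\|_{L^\infty}^2\,dt$. The claim now follows from \eqref{entropy}.

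\smallskip
\noindent\textbf{Step 3: $A\lesssim\ell\,(K+Q)$.}
Let $f\ge0$ be a Lipschitz function vanishing on $(0,K]$, and let $F(s)=\int_0^sf$. Then $F(\theta_0)=0$, and multiplying the temperature equation by $f(\theta)$ gives
\begin{equation}\label{test}
C_v\int F(\theta(T))+\kappa\iint\frac{f'(\theta)\theta_x^2}{v}=\mu\iint\frac{f(\theta)u_x^2}{v}-R\iint\frac{\theta f(\theta)u_x}{v}.
\end{equation}

First take $f(\theta)=(1-K/\theta)_+$. Then $F(\theta)\le(\theta-K)_+$ and $f'(\theta)\le K/\theta^2$, so the left side of \eqref{test} is at most $CK$ by \eqref{entropy} and \eqref{hot}. Since $1\le f(\theta)+K/\theta$, another use of \eqref{entropy} gives
\[
\mu\iint\frac{u_x^2}{v}\le CK+R\iint\frac{(\theta-K)_+|u_x|}{v}.
\]
By Young's inequality, $\iint u_x^2/v\lesssim K+Q$.

Next take $f(\theta)=(\ln(\theta/K))_+$. For $\theta\le\Theta$ we have $f(\theta)\le\ell$ and, by the mean value theorem, $\theta f(\theta)\le\ell(\theta-K)_+$. As $F\ge0$, \eqref{test} yields
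\[
\iint_{\{\theta>K\}}\frac{\theta_x^2}{v\theta}\lesssim\ell\Big(\iint\frac{u_x^2}{v}+Q\Big)\lesssim\ell\,(K+Q).
\]
The integral of $\theta_x^2/(v\theta)$ over $\{\theta\le K\}$ is at most $CK$ by \eqref{entropy}. This proves the claim.

\smallskip
\noindent\textbf{Step 4: the choice of $K$.}
Steps 1--3 give $A\le C_*\ell\,(K+A/K)$ for every $K\ge K_0$, with $C_*$ independent of $K$. Take $K=K_0+2C_*\ell$. Then $A\le2C_*\ell K\lesssim\ell^2$, and Step 1 bounds $B$.
\end{proof}

From now on, $\Lambda$ denotes any quantity of the form $\exp(C\ell^{2/3})$, where $C$ may change from line to line. Thus constants, fixed powers of $\ell$ and fixed powers of $\Lambda$ are all bounded by $\Lambda$.

\begin{corollary}\label{cor}
We have $\Lambda^{-1}\le v\le\Lambda$ and
\begin{equation}\label{low}
\sup_t\|v_x\|^2+\iint(u_x^2+E_x^2)\le\Lambda,\qquad\iint(\theta_x^2+p_x^2)\le\Lambda\Theta.
\end{equation}
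\end{corollary}

\begin{proof}
The function $f=(|\ln v|-1)_+$ satisfies $f\le\phi(v)$ and $|f_x|\le|z|$. By \eqref{GN}, \eqref{entropy} and Lemma \ref{key}, $\|f\|_{L^\infty}^3\lesssim B\lesssim\ell^2$. Hence $|\ln v|\lesssim\ell^{2/3}$. Now \eqref{low} follows from Lemma \ref{key}, \eqref{Gcoer} and $p_x=R(\theta_x-\theta z)/v$.
\end{proof}

\subsection{Pointwise estimate of temperature}
For $w=u$ or $w=\theta$, put
\[
N(w)=\sup_t\|w_x\|^2+\int_0^T\Big(\|w_{xx}\|^2+\Big|\frac{d}{dt}\|w_x\|^2\Big|\Big)\,dt.
\]

\begin{lemma}\label{upper}
We have $\theta\le C$, $C^{-1}\le v\le C$, and
\begin{equation}\label{uniform}
\sup_t\|(v-1,u,\theta-1)\|_1^2+\iint(u_x^2+\theta_x^2)+B+N(u)+N(\theta)\le C.
\end{equation}
\end{lemma}

\begin{proof}
Both $u$ and $\theta$ solve an equation of the form $cw_t-\nu(w_x/v)_x=g+h$ with constants $c,\nu>0$. Multiplying it by $-w_{xx}$ gives
\begin{equation}\label{par}
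\frac c2\frac{d}{dt}\|w_x\|^2+\nu\int\frac{w_{xx}^2}{v}=\nu\int\frac{v_xw_xw_{xx}}{v^2}-\int gw_{xx}+\int h_xw_x.
\end{equation}
By \eqref{GN} and Corollary \ref{cor}, the first term on the right is at most $\Lambda\|w_x\|^{1/2}\|w_{xx}\|^{3/2}$ in absolute value. By Young's inequality, the absolute value of the whole right side is at most
\[
\frac\nu2\int\frac{w_{xx}^2}{v}+\Lambda\|(w_x,g,h_x)\|^2.
\]
Integration in time bounds the first two terms of $N(w)$, and \eqref{par} then bounds the third. Thus
\begin{equation}\label{N}
N(w)\le\Lambda\Big(1+\iint(w_x^2+g^2+h_x^2)\Big).
\end{equation}

For $w=u$ take $g=-p_x$ and $h=E$. Then \eqref{low} and \eqref{N} give $N(u)\le\Lambda\Theta$. For $w=\theta$ take $g=(\mu u_x^2-R\theta u_x)/v$ and $h=0$. Then
\[
\iint g^2\le\Lambda\Big(\sup_t\|u_x\|^2\int_0^T\|u_x\|_1^2\,dt+\Theta^2\iint u_x^2\Big)\le\Lambda\Theta^2,
\]
so $N(\theta)\le\Lambda\Theta^2$. Applying \eqref{GN} to $(\theta-2)_+$ and using \eqref{hot}, we obtain
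\[
(\Theta-2)_+^3\lesssim\sup_t\|\theta_x\|^2\le\Lambda\Theta^2.
\]
Hence $\Theta\le\Lambda$, that is, $\ell\lesssim\ell^{2/3}$. It follows that $\ell$, $\Theta$ and $\Lambda$ are all bounded by $C$. Finally, $(s-1)^2\lesssim\phi(s)$ for $0<s\le C$, so \eqref{entropy} bounds $\|(v-1,u,\theta-1)\|$.
\end{proof}

\begin{lemma}\label{lower}
We have $\theta\ge C^{-1}$ and $\iint v_x^2\le C$.
\end{lemma}

\begin{proof}
Since $\mu u_x^2-R\theta u_x\ge-R^2\theta^2/(4\mu)$ and $v\ge C^{-1}$, there is a positive constant $b\le C$ with
\[
\theta_t-\frac{\kappa}{C_v}\Big(\frac{\theta_x}{v}\Big)_x\ge-b\theta^2.
\]
Let $a=\min\{\frac12,\inf\theta_0\}$, and call a time $s$ good if $\inf\theta(s,\cdot)\ge a$. For such $s$ and $t\ge s$, put $\underline\theta(t)=(a^{-1}+b(t-s))^{-1}$, so that $\underline\theta'=-b\underline\theta^2$. Testing with $(\underline\theta-\theta)_+$, which has bounded support, gives
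\[
\frac12\frac{d}{dt}\|(\underline\theta-\theta)_+\|^2\le b\int(\theta^2-\underline\theta^2)(\underline\theta-\theta)_+\le0.
\]
Thus $\theta\ge\underline\theta$ on $[s,T]$.

The time $0$ is good. By \eqref{GN} and \eqref{uniform}, $\int_0^T\|\theta-1\|_{L^\infty}^4\,dt\le C$, so the times that are not good have measure at most $C$. For every $t\in[0,T]$ there is therefore a good $s\le t$ with $t-s\le C$, and so $\theta\ge C^{-1}$. Consequently $\iint v_x^2\lesssim B\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first collect the bounds for the potential. By Lemmas \ref{field} and \ref{upper} and by \eqref{entropy},
\[
\|E\|+\chi\|\Phi\|+\chi\|\Phi\|_{L^\infty}\le C.
\]
Hence \eqref{G} and \eqref{Gcoer} give, at each time,
\begin{equation}\label{Efinal}
\|1-ve^{-\chi\Phi}\|^2+\chi\|\Phi_x\|^2\lesssim G=\int Ez\lesssim\|v_x\|.
\end{equation}
In particular $\|E\|_1\le C$. Since $\Phi_{xx}=v_xE+vE_x$, we also have $\|\Phi_{xx}\|^2\lesssim\|v_x\|^2+G$. As $\sup_tG+\int_0^TG\,dt\le C$, these inequalities and Lemmas \ref{upper} and \ref{lower} give all the bounds of Theorem \ref{main} on $[0,T]$, with $C$ independent of $T$. Lemma \ref{local} can therefore be reapplied with a fixed time step, and the solution is global.

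Let $y(t)=\|(v_x,u_x,\theta_x)(t)\|^2$. We have shown that $y\in L^1(0,\infty)$. Also $y'\in L^1(0,\infty)$, by the bounds for $N(u)$ and $N(\theta)$ and the identity $\frac{d}{dt}\|v_x\|^2=2\int v_xu_{xx}$. Hence $y(t)\to0$ as $t\to\infty$. By \eqref{Efinal}, $\|E_x\|=\|1-ve^{-\chi\Phi}\|$ and $\chi\|\Phi_x\|$ tend to zero as well.

Each of the functions $v-1$, $u$, $\theta-1$, $E$, $\chi\Phi$ is thus bounded in $L^2$ and has an $x$-derivative that tends to zero in $L^2$. By \eqref{GN}, each tends to zero in $L^\infty$, and hence in $L^q$ for all $q>2$. The same is true of $\Phi_x=vE$. This proves Theorem \ref{main}. \qed

\section{Appendix}

The arguments in this section are standard, and are included to make the proof self-contained.

\begin{proof}[Proof of Lemma \ref{field}]
Let $\chi=0$ and $E_0=\Phi_{0x}/v_0$. The function $E(t)-E_0+\int_0^tu\,ds$ lies in $L^2$ and has zero $x$-derivative. Hence
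\begin{equation}\label{E0}
E(t)=E_0-\int_0^tu\,ds,
\end{equation}
and $W=\frac12\|E\|^2$ satisfies \eqref{W}.

Let $\chi=1$. For any $v\in1+H^1$ with $\inf v>0$, put $m=\|\ln v\|_{L^\infty}$ and
\[
J(v,\Psi)=\int\Big(\frac{\Psi_x^2}{2v}+v(e^{-\Psi}-1+\Psi)+(1-v)\Psi\Big),\qquad\Psi\in H^1.
\]
This functional is smooth in $(v,\Psi)$ and strictly convex in $\Psi$. Its critical points in $\Psi$ are the $H^1$ solutions of the Poisson equation, so there is at most one. The undifferentiated part of the integrand decreases in $\Psi$ for $\Psi<\ln v$ and increases for $\Psi>\ln v$. Hence truncating $\Psi$ at $\pm m$ does not increase $J$. For $|\Psi|\le m$,
\[
J(v,\Psi)\ge\tfrac12e^{-2m}\|\Psi\|_1^2-\|v-1\|\,\|\Psi\|.
\]
The direct method gives a minimizer $\Phi=\Phi[v]$ with $|\Phi|\le m$. Since $J(v,\Phi)\le J(v,0)=0$,
\[
\|\Phi\|_1\le2e^{2m}\|v-1\|,\qquad 0\le W:=-J(v,\Phi)\le2e^{2m}\|v-1\|^2.
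\]
The equation gives $E\in H^1$, and so $\Phi\in H^2$.

The Hessian of $J$ in $\Psi$ at $\Phi$ is $\int(\xi_x^2/v+ve^{-\Phi}\xi^2)\ge e^{-2m}\|\xi\|_1^2$. The mixed derivative in the directions $\eta$ for $v$ and $\xi$ for $\Psi$ is $-\int\eta(\Phi_x\xi_x/v^2+e^{-\Phi}\xi)$. By the implicit function theorem, $v\mapsto\Phi[v]$ is a $C^1$ map into $H^1$, and its derivative is bounded in terms of $m$ and $\|v-1\|$. Along a strong solution $\partial_\Psi J=0$, so
\[
W'=-\partial_vJ\cdot v_t=\int\Big(\frac{E^2}{2}+1-e^{-\Phi}\Big)u_x=-\int uE\,(E_x+ve^{-\Phi})=-\int uE.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
For $\tau\le1$ let $X=H^1(0,\tau;L^2)\cap L^2(0,\tau;H^2)$, with norm
\[
\|w\|_X=\|w\|_{L^\infty H^1}+\|w\|_{L^2H^2}+\|w_t\|_{L^2L^2}.
\]
The operator $w\mapsto-(w_x/v_0)_x$ is nonnegative and self-adjoint on $L^2$, with domain $H^2$ and form domain $H^1$. By the spectral theorem, the problem $cw_t-\nu(w_x/v_0)_x=g$, $w(0)=w_0$, has a unique solution in $X$, and
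\begin{equation}\label{linear}
\|w\|_X\lesssim\|w_0\|_1+\|g\|_{L^2L^2}
\end{equation}
uniformly in $\tau\le1$.

Given $(u,\theta-1)$ in the closed ball of radius $\rho$ in $X^2$, put $v=v_0+\int_0^tu_x\,ds$. By the Cauchy--Schwarz inequality and \eqref{GN},
\begin{equation}\label{small}
\|v-v_0\|_{L^\infty H^1}\le\tau^{1/2}\|u\|_X,\qquad\|u_x\|_{L^2L^\infty}\le\tau^{1/4}\|u\|_X,
\end{equation}
and the same bounds hold for differences. In particular $v\ge\frac12\inf v_0$ for small $\tau$. Define $E$ by \eqref{E0} if $\chi=0$, and by $E=\Phi[v]_x/v$ if $\chi=1$. The first and last equations of \eqref{nsp} then hold, and the other two read
\begin{align*}
u_t-\mu\Big(\frac{u_x}{v_0}\Big)_x&=\mu\Big(\Big(\frac1v-\frac1{v_0}\Big)u_x\Big)_x-p_x+E,\\
C_v\theta_t-\kappa\Big(\frac{\theta_x}{v_0}\Big)_x&=\kappa\Big(\Big(\frac1v-\frac1{v_0}\Big)\theta_x\Big)_x+\frac{\mu u_x^2}{v}-pu_x.
\end{align*}

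As maps from the ball into $L^2L^2$, the right sides have size and Lipschitz constant at most $C(\rho)\tau^{1/4}$. For the terms containing $1/v-1/v_0$, this follows from the first bound in \eqref{small}, because $H^1$ is an algebra. For $u_x^2/v$ it follows from the second. The terms $p_x$, $pu_x$ and $E$ are bounded and Lipschitz with values in $L^\infty L^2$, so they gain a factor $\tau^{1/2}$. When $\chi=1$, we use here the bound for the derivative of $\Phi[v]$.

By \eqref{linear}, solving the linear equations with these right sides and data $(u_0,\theta_0)$ is a contraction of the ball, once $\rho$ is large and then $\tau$ is small. Both choices depend only on the quantities listed in Theorem \ref{main}. The fixed point satisfies $\|\theta(t)-\theta_0\|_{L^\infty}^2\le2\rho^2\tau^{1/2}$ by \eqref{GN}, so $\theta>0$ for small $\tau$. It is therefore a strong solution.

Conversely, the proof of Lemma \ref{field} shows that every strong solution is a fixed point of this map. Two strong solutions lie in a common ball, so they agree for a short time. Repeating the argument gives uniqueness.
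\end{proof}

\begin{remark}\label{rem-far}
In \cite{ZZ} the system is displayed with the condition $\Phi\to0$ as $|x|\to\infty$ for both values of $\chi$, although for $\chi=0$ the hypotheses and conclusions involve only $\Phi_x$. In that case the condition has to be read as in \eqref{data}, because $\Phi(t,\pm\infty)=0$ is not preserved.

To see this, take $v_0=\theta_0=1$, $\Phi_0=0$ and $u_0\in C_c^\infty$ with $\int u_0=1$. Let $\zeta_r(x)=\zeta(x/r)$, where $\zeta\in C_c^\infty$ and $\zeta(0)=1$. By \eqref{E0} and the momentum equation, $I_r=\int E\zeta_r$ satisfies $I_r''+I_r=O(r^{-1/2})$, $I_r(0)=0$ and $I_r'(0)\to-1$ as $r\to\infty$. Since $\Phi_x=E-(E^2/2)_x$, it follows that $\int\Phi_x\zeta_r\to-\sin t$. This limit would be zero if $\Phi$ vanished at both ends of the line.
\end{remark}

\end{document}
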